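\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pr}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\EXP}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\VAR}[1]{\mathsf{VAR}\left(#1\right)}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\ep}{\varepsilon}

\title{Central limit theorems for Betti numbers\\ in the thermodynamic regime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

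\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yogeshwaran, Subag and Adler that, in the thermodynamic regime, the Betti numbers of \v{C}ech complexes over Poisson and binomial point processes are asymptotically normal, with variances asymptotic to positive multiples of the volume. The proof covers all radii at once.

Earlier treatments of the binomial case establish strong stabilization, by means of percolation theory, and then invoke a general de-Poissonization theorem. We show that both steps can be dropped. It is enough to condition the Poisson process on having nearly the right number of points, and to apply the triangle inequality. Beyond textbook probability and linear algebra, the only tool is the Poincar\'e inequality for Poisson processes.
\end{abstract}

\noindent\textit{AMS Subject Classification.} Primary: 60D05, 60F05; Secondary: 05E45, 55U10.

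\noindent\textit{Keywords.} Random geometric complexes, Betti numbers, add-one cost, de-Poissonization.

\section{Introduction}
\label{sec:intro}

Scatter about $n$ random points over a region of volume $n$ in $\mR^d$, and place a ball of fixed radius $r$ around each of them. The holes in the union of these balls are counted by the Betti numbers of the \v{C}ech complex, which records which of the balls intersect. In this `thermodynamic' regime the complex may have very large components, and whether a new point creates a hole or destroys one may depend on points arbitrarily far away.

Yogeshwaran, Subag and Adler \cite[Theorem 4.7]{YSA} showed that the Betti numbers nevertheless satisfy a central limit theorem. They treated both a Poisson number of points and a fixed number of points, the latter under a restriction on $r$. The purpose of this paper is to prove the whole of their theorem by a short and elementary argument.

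The rest of this section describes the argument and its relation to earlier work. Section \ref{sec:prelims} contains two facts about \v{C}ech complexes and the probabilistic notation. The theorem is stated and proved in Section \ref{sec:main}, and a routine approximation lemma is proved in the Appendix.

\subsection{Summary of Results}

Fix $d\geq 2$, $1\leq k\leq d-1$ and $r>0$, and let $\beta(\cX)$ be the $k$-th Betti number of the \v{C}ech complex of radius $r$ over a finite set $\cX\subset\mR^d$. Let $B_n$ be regions of volume $n$ with asymptotically negligible boundaries. Theorem \ref{thm:clt} and its proof have three parts.

\begin{enumerate}
\item \textit{Poisson point processes:} For a unit intensity Poisson process in $B_n$, the Betti number and the number of points $N_n$ are \emph{jointly} asymptotically normal. This follows by cutting $B_n$ into cubes and bounding the error with the Poincar\'e inequality.

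\item \textit{Binomial point processes:} For $n$ independent uniform points in $B_n$, the Betti number is asymptotically normal, for every $r$. To see this, condition the Poisson process on $|N_n-n|\leq\delta\sqrt n$. The probability of this event stays away from zero, so the joint limit in part 1 determines the conditional limit. On the other hand, the conditioned process differs from the binomial one by at most $\delta\sqrt n$ points, and each of them changes $\beta$ by $O(1)$ in $L^2$. Now let $\delta\to0$.

\item \textit{Positivity of the variances:} An isolated group of $k+2$ points may or may not surround a hole. With Bessel's inequality, this bounds both limiting variances from below.
\end{enumerate}

\subsection{Some history}

The proof in \cite{YSA} verifies the hypotheses of two general theorems of Penrose and Yukich \cite{PY}, which develop the martingale method of Kesten and Lee \cite{KL}. The Poisson theorem asks for \emph{weak} stabilization: the effect of adding one point should converge as more and more of the Poisson process is revealed. In \cite{YSA} this comes from Mayer--Vietoris sequences. The binomial theorem asks for \emph{strong} stabilization: the effect should be insensitive to arbitrary changes far away. This is obtained, with the help of Alexander duality, for $r$ outside the interval $I_d$ in which the occupied and vacant regions both percolate.

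The Poisson half has since been simplified. Hiraoka, Shirai and Trinh \cite[Lemma 5.3]{HST} derived weak stabilization from a monotonicity property of cycle spaces; see Tada \cite{Tada} for a recent algebraic generalization. Trinh \cite{Trinh} replaced the martingales by independent cubes and the Poincar\'e inequality. Lemma \ref{lem:addone} and Part I of our proof are these two arguments. We only adapt them to general regions and carry the number of points along.

The binomial half has remained much longer. Trinh \cite{Trinh} still assumes strong stabilization, and applies the de-Poissonization theorem of \cite[Section 2.5]{Penrose}. That theorem rests on coupling the sample, near two added points, to two independent Poisson processes, so as to identify the means of the increments and show that different increments are asymptotically uncorrelated. Krebs and Polonik \cite{KP} removed the restriction on $r$, for samples in a cube, by establishing strong stabilization at all radii with percolation arguments of Burton--Keane type.

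The main saving here is that Part II of our proof replaces \emph{both} strong stabilization and the de-Poissonization theorem. About the increments it uses only a bound on their second moments. Percolation, duality, the nerve theorem and martingales do not appear anywhere in the proof.

Passing from a joint limit law to a conditional one is an old idea. It has been done under equicontinuity assumptions by Steck \cite{Steck} and Sweeting \cite{Sweeting}, for sums of independent vectors by Holst \cite{Holst}, and under monotonicity assumptions by Nerman \cite{Nerman} and Janson \cite{Janson}. Part II is an argument of the equicontinuity type. The observation that we have not seen in the literature on stabilization is that the usual moment bound on the add-one cost already supplies the equicontinuity. Finally, Part III follows the familiar practice of extracting variance from isolated local configurations (cf.\ \cite{AB}), the configuration being the hollow simplex used in \cite{Kahle}.

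\subsection{Beyond the \v{C}ech complex}

Parts I and II use nothing about $\beta$ except translation invariance, square integrability and the three bounds of Lemma \ref{lem:moments}. They therefore give both central limit theorems, with possibly vanishing limiting variances, for any functional with these properties, whether or not it stabilizes strongly. The Betti numbers of the Vietoris--Rips complex are an example, since the proof of Lemma \ref{lem:addone} applies to them unchanged.

\section{Preliminaries}
\label{sec:prelims}

We write $B_x(t)$ for the closed ball with centre $x$ and radius $t$, $O$ for the origin, $|A|$ for Lebesgue measure, and $A^{(t)}$ for the set of points within distance $t$ of $A$. For a point set $\cX$, we write $\#\cX$ for its cardinality and put $\cX(A)=\#(\cX\cap A)$.

\subsection{Topological Preliminaries}

\begin{definition}
The \v{C}ech complex $\cC(\cX,r)$ of a finite set $\cX\subset\mR^d$ consists of the non-empty subsets of $\cX$ that fit inside some ball of radius $r$; equivalently, those for which the $r$-balls around their points have a common point. Such a subset with $j+1$ elements is called a $j$-simplex.
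\end{definition}

Chains have coefficients in an arbitrary fixed field. Let $S_j(\cX)$ be the number of $j$-simplices of $\cC(\cX,r)$, let $Z_j(\cX)$ be its space of $j$-cycles, and let $z_j(\cX)=\dim Z_j(\cX)$. By the rank--nullity theorem, the $k$-boundaries form a space of dimension $S_{k+1}-z_{k+1}$. Thus $\beta(\cX):=\beta_k(\cC(\cX,r))$ is given by
\begin{equation}
\label{eqn:rank}
\beta\ =\ z_k-(S_{k+1}-z_{k+1}).
\end{equation}
The functional $\beta$ is translation invariant, and Betti numbers add over disjoint unions of complexes. Moreover $0\leq\beta(\cX)\leq(\#\cX)^{k+1}$, so all the Betti numbers below are square integrable.

The \emph{add-one cost} of a functional $F$ on finite sets is
\[
D_xF(\cX)\ =\ F(\cX\cup\{x\})-F(\cX).
\]
The first of our two lemmas says that the add-one cost of $\beta$ is locally bounded and eventually constant.

\begin{lemma}
\label{lem:addone}
Let $x\in\mR^d$.
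\begin{enumerate}
\item For every finite $\cX$, we have $|D_x\beta(\cX)|\leq 2^{\cX(B_x(2r))}$.
\item Every locally finite set $\Phi\subset\mR^d$ with $x\notin\Phi$ has a finite subset $\Phi_0$ such that $D_x\beta(\cX)$ is the same for all finite $\cX$ with $\Phi_0\subset\cX\subset\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x\notin\cX$. Then $D_xS_j(\cX)$ counts the $j$-simplices of $\cC(\cX\cup\{x\},r)$ that contain $x$. All their vertices lie in $B_x(2r)$. Let $\pi$ be the linear map that deletes from a chain all simplices not containing $x$. The kernel of $\pi$ on $Z_j(\cX\cup\{x\})$ is $Z_j(\cX)$, and so
\[
0\ \leq\ D_xz_j(\cX)\ =\ \dim\pi\big(Z_j(\cX\cup\{x\})\big)\ \leq\ D_xS_j(\cX)\ \leq\ 2^{\cX(B_x(2r))}.
\]
By \eqref{eqn:rank}, $D_x\beta(\cX)$ is therefore a difference of two numbers between $0$ and $2^{\cX(B_x(2r))}$. This proves the first claim.

When points are added, simplices remain simplices and cycles remain cycles. Hence the integers $D_xz_k(\cX)$, $D_xz_{k+1}(\cX)$ and $D_xS_{k+1}(\cX)$ are non-decreasing in $\cX$. Over finite $\cX\subset\Phi$ they are bounded by $2^{\Phi(B_x(2r))}$, so each attains a maximum. Take $\Phi_0$ to be the union of three maximizing sets.
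\end{proof}

The second lemma is needed only for the positivity of the variances.

\begin{lemma}
\label{lem:hole}
For $i=0,1$ there is a non-empty open set of $(k+2)$-tuples of distinct points of $B_O(2r)$ on which $\beta=i$.
\end{lemma}

\begin{proof}
Any $k+2$ points of $B_O(r)$ span a full simplex, for which $\beta=0$.

The smallest ball containing a regular $j$-simplex of edge length $e$ has radius $\rho_j=e\sqrt{j/(2j+2)}$, which is strictly increasing in $j$. Choose $e$ so that $\rho_k<r<\rho_{k+1}$, and note that then $\rho_{k+1}<\sqrt2\rho_k<2r$. Since $k+1\leq d$, there is a regular $(k+1)$-simplex in $\mR^d$ with edge length $e$ and centre $O$. Every proper subset of its vertices fits inside a ball of radius $r$, but the whole set does not. The inequalities being strict, this remains true after small perturbations of the vertices. The \v{C}ech complex is then the boundary of a $(k+1)$-simplex, for which $\beta=1$.
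\end{proof}

\subsection{Point Process Preliminaries}

Let $\cP$ be a Poisson process of unit intensity on $\mR^d$, write $\cP_A=\cP\cap A$, and let $\|Y\|=\EXP{Y^2}^{1/2}$. The \emph{Poincar\'e inequality} \cite[(1.8)]{LP} states that, for a bounded Borel set $A$ and a measurable functional $F$ with $\|F(\cP_A)\|<\infty$,
\begin{equation}
\label{eqn:poincare}
\VAR{F(\cP_A)}\ \leq\ \int_A\|D_xF(\cP_A)\|^2\,dx.
\end{equation}

From now on, $B_1,B_2,\dots$ are bounded Borel subsets of $\mR^d$ such that
\begin{equation}
\label{eqn:regions}
|B_n|=n,\qquad\text{and}\qquad |(\partial B_n)^{(t)}|/n\to0\quad\text{for every }t>0.
\end{equation}
Tile $\mR^d$ by the cubes $Lz+W_L$, $z\in\mZ^d$, where $W_L=[-L/2,L/2)^d$, and let $\cQ_{n,L}$ be the set of tiles contained in $B_n$. A point of $B_n$ whose tile is not contained in $B_n$ lies within distance $L\sqrt d$ of $\partial B_n$. Hence, for fixed $L$,
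\begin{equation}
\label{eqn:tiles}
\#\cQ_{n,L}/n\ \to\ L^{-d}.
\end{equation}

For each $n$, take independent uniform points $X_1,X_2,\dots$ in $B_n$, and set $\cU_{n,m}=\{X_1,\dots,X_m\}$. The binomial process is $\cU_n=\cU_{n,n}$. If $N_n$ is a Poisson variable of mean $n$, independent of the $X_i$, then $\cU_{n,N_n}$ has the law of $\cP_{B_n}$.

Convergence in distribution is denoted by $\Rar$. We write $Y_n\Rar_2N(0,s^2)$ when both $Y_n\Rar N(0,s^2)$ and $\EXP{Y_n^2}\to s^2$. Degenerate normal laws are allowed.

\section{Poisson and binomial point processes}
\label{sec:main}

We first turn Lemma \ref{lem:addone} into three $L^2$ bounds.

\begin{lemma}
\label{lem:moments}
There are a constant $K$ and a function $\ep(R)$, tending to $0$ as $R\to\infty$, such that, for all $x\in\mR^d$, all bounded Borel sets $A,A'$ and all $n$,
\begin{align}
\|D_x\beta(\cP_A)\|&\ \leq\ K,\label{eqn:bounded}\\
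\|D_x\beta(\cP_A)-D_x\beta(\cP_{A'})\|&\ \leq\ \ep(R)&&\text{if }B_x(R)\subset A\cap A',\label{eqn:stable}\\
\|\beta(\cU_{n,m})-\beta(\cU_n)\|&\ \leq\ K|m-n|&&\text{if }0\leq m\leq2n.\label{eqn:lipschitz}
\end{align}
\end{lemma}

\begin{proof}
Put $v=|B_O(2r)|$ and $K=e^{3v}$. A Poisson or binomial variable $M$ with mean at most $2v$ satisfies $\EXP{4^M}\leq e^{3\EXP{M}}\leq K^2$. With the first part of Lemma \ref{lem:addone}, this gives \eqref{eqn:bounded}. After conditioning on $X_{m+1}$, it also gives $\|\beta(\cU_{n,m+1})-\beta(\cU_{n,m})\|\leq K$ for $m\leq2n$. The triangle inequality then yields \eqref{eqn:lipschitz}.

For \eqref{eqn:stable} we may take $x=O$, by translation invariance. Let $\omega_R$ be the supremum minus the infimum of $D_O\beta(\cX)$ over the countably many finite sets $\cX$ with $\cP\cap B_O(R)\subset\cX\subset\cP$. By Lemma \ref{lem:addone}, $\omega_R\leq2\cdot2^{\cP(B_O(2r))}$, and almost surely $\omega_R=0$ for all large $R$. By dominated convergence, we can take $\ep(R)=\|\omega_R\|$.
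\end{proof}

\subsection{Central Limit Theorem}

\begin{theorem}
\label{thm:clt}
Let $d\geq2$, $k\in\{1,\dots,d-1\}$ and $r\in(0,\infty)$. There are constants $0<\tau^2\leq\sigma^2<\infty$ such that, for every sequence $\{B_n\}$ satisfying \eqref{eqn:regions},
\[
n^{-1}\VAR{\beta(\cP_{B_n})}\to\sigma^2,\qquad
n^{-1/2}\big(\beta(\cP_{B_n})-\EXP{\beta(\cP_{B_n})}\big)\Rar N(0,\sigma^2),
\]
and
\[
n^{-1}\VAR{\beta(\cU_n)}\to\tau^2,\qquad
n^{-1/2}\big(\beta(\cU_n)-\EXP{\beta(\cU_n)}\big)\Rar N(0,\tau^2).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.7]{YSA}. Our assumption \eqref{eqn:regions} consists of conditions (A) and (C) of that paper. Its conditions (B) and (D), that the $B_n$ exhaust $\mR^d$ and have polynomially bounded diameters, are not needed. Neither is the restriction $r\notin I_d$ in the binomial case.
\end{remark}

\begin{proof}
We take the three parts in the order of the Introduction. Set
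\[
\xi_n=\frac{\beta(\cP_{B_n})-\EXP{\beta(\cP_{B_n})}}{\sqrt n},
\qquad
\zeta_n=\frac{\cP(B_n)-n}{\sqrt n}.
\]

\medskip
\noindent\textit{I. Poisson central limit theorem:}\ \
Fix $a,b\in[-1,1]$, and let $F(\cX)=a\beta(\cX)+b\,\#\cX$. Since $D_xF(\cX)=aD_x\beta(\cX)+b$ for $x\notin\cX$, the bounds \eqref{eqn:bounded} and \eqref{eqn:stable} hold for $F$, with $K+1$ in place of $K$. For integers $L>4$ we compare
\[
Y_n=a\xi_n+b\zeta_n
\qquad\text{with}\qquad
Y_{n,L}=\frac1{\sqrt n}\sum_{Q\in\cQ_{n,L}}\big(F(\cP_Q)-\EXP{F(\cP_Q)}\big).
\]
The summands are i.i.d., so \eqref{eqn:tiles} and the classical central limit theorem give
\[
Y_{n,L}\ \Rar_2\ N(0,s_L^2),\qquad s_L^2=L^{-d}\,\VAR{F(\cP_{W_L})}.
\]

Apply \eqref{eqn:poincare} to $F(\cP_{B_n})-\sum_QF(\cP_Q)$. Its add-one cost at $x$ equals $D_xF(\cP_{B_n})-D_xF(\cP_Q)$ if $x$ lies in a tile $Q\in\cQ_{n,L}$, and equals $D_xF(\cP_{B_n})$ otherwise. The norm of this cost is always at most $2(K+1)$. It is at most $\ep(\sqrt L)$ when $B_x(\sqrt L)$ is contained in a tile of $\cQ_{n,L}$, which happens on a set of volume $(L-2\sqrt L)^d\,\#\cQ_{n,L}$. By \eqref{eqn:tiles},
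\[
\limsup_{n\to\infty}\|Y_n-Y_{n,L}\|^2\ \leq\ \ep(\sqrt L)^2+4(K+1)^2\Big[1-\big(1-2/\sqrt L\big)^d\Big],
\]
and the right-hand side tends to $0$ as $L\to\infty$. Lemma \ref{lem:approx} now shows that $Y_n\Rar_2N(0,s^2)$, where $s=\lim_Ls_L$ does not depend on $\{B_n\}$.

Since $\EXP{\zeta_n^2}=1$, the choices $(a,b)=(1,0)$ and $(1,1)$ show that
\[
\sigma^2=\lim_{n\to\infty}\EXP{\xi_n^2}
\qquad\text{and}\qquad
\alpha=\lim_{n\to\infty}\EXP{\xi_n\zeta_n}
\]
exist and do not depend on $\{B_n\}$. It follows that $s^2=a^2\sigma^2+2ab\alpha+b^2$. By the Cram\'er--Wold device, $(\xi_n,\zeta_n)\Rar(\xi,\zeta)$, a centred Gaussian vector with variances $\sigma^2$ and $1$ and covariance $\alpha$. In particular, the two Poisson limits hold.

\medskip
\noindent\textit{II. Binomial central limit theorem:}\ \
Put
\[
T_n=\xi_n-\alpha\zeta_n,\qquad T=\xi-\alpha\zeta,\qquad\tau^2=\sigma^2-\alpha^2.
\]
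Then $(T_n,\zeta_n)\Rar(T,\zeta)$. The variable $T$ has law $N(0,\tau^2)$ and is independent of $\zeta$, as the two are jointly Gaussian and uncorrelated. Also $\EXP{T_n^2}\to\tau^2=\EXP{T^2}$, so the $T_n^2$ are uniformly integrable.

Realize $\cP_{B_n}$ as $\cU_{n,N_n}$, so that $\zeta_n=(N_n-n)/\sqrt n$, and let
\[
V_n=\frac{\beta(\cU_n)-\EXP{\beta(\cP_{B_n})}}{\sqrt n}.
\]
Fix $\delta\in(0,1]$. Conditioning on the event $\{|\zeta_n|\leq\delta\}$ has the following three properties.

\smallskip
\noindent\textit{(i) The law of $V_n$ is unchanged.} This is because $\cU_n$ is independent of $N_n$.

\smallskip
\noindent\textit{(ii) Conditionally, $T_n\Rar_2N(0,\tau^2)$.} Let $g$ be bounded and continuous, or let $g(t)=t^2$. Since $\pr{|\zeta|=\delta}=0$, joint convergence and uniform integrability give
\[
\EXP{g(T_n)\ \big|\ |\zeta_n|\leq\delta}\ \to\
\frac{\EXP{g(T)\mathbf{1}_{\{|\zeta|\leq\delta\}}}}{\pr{|\zeta|\leq\delta}}\ =\ \EXP{g(T)}.
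\]

\smallskip
\noindent\textit{(iii) Conditionally, $\|T_n-V_n\|\leq(K+|\alpha|)\delta$.} Given $N_n=m$, the $X_i$ are still independent and uniform, and
\[
T_n-V_n\ =\ \frac{\beta(\cU_{n,m})-\beta(\cU_n)-\alpha(m-n)}{\sqrt n}.
\]
By \eqref{eqn:lipschitz}, this has second moment at most $(K+|\alpha|)^2\delta^2$ whenever $|m-n|\leq\delta\sqrt n$. Now average over these $m$.

\smallskip
Thus Lemma \ref{lem:approx} applies to the conditioned pairs $(V_n,T_n)$, with $\delta=1/L$, and gives $V_n\Rar_2N(0,\tau^2)$. Being bounded in $L^2$, the $V_n$ are uniformly integrable, and so $\EXP{V_n}\to0$. Hence $V_n-\EXP{V_n}\Rar_2N(0,\tau^2)$, which is the pair of binomial limits. Clearly $\tau^2\leq\sigma^2$, and $\tau^2$ does not depend on $\{B_n\}$.

\medskip
\noindent\textit{III. Positivity of $\tau^2$:}\ \
Take $L=9r$, put $G=\sqrt n\,T_n$, and let $G_Q=\EXP{G\mid\cP_Q}$ for $Q\in\cQ_{n,L}$. The $G_Q$ are independent and centred, and $\EXP{GG_Q}=\|G_Q\|^2$. Expanding $\|G-\sum_QG_Q\|^2\geq0$ therefore gives Bessel's inequality,
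\begin{equation}
\label{eqn:bessel}
n\,\EXP{T_n^2}\ =\ \|G\|^2\ \geq\ \sum_{Q\in\cQ_{n,L}}\|G_Q\|^2.
\end{equation}

Fix $Q$. For $i=0,1$, let $E_i$ be the event that $\cP_Q$ consists of exactly $k+2$ points, all within $2r$ of the centre of $Q$, and that $\beta(\cP_Q)=i$. By Lemma \ref{lem:hole}, both events have probability at least some $p>0$ that depends on neither $Q$ nor $n$. On $E_0\cup E_1$ the points of $\cP_Q$ are further than $2r$ from the complement of $Q$, so they share no simplex with any other point. Hence, on this event,
\[
G\ =\ \beta(\cP_Q)+\Big[\beta(\cP_{B_n\setminus Q})-\EXP{\beta(\cP_{B_n})}-\alpha\big(k+2+\cP(B_n\setminus Q)-n\big)\Big].
\]
The bracket is independent of $\cP_Q$. If $c$ is its mean, then $G_Q=c$ on $E_0$ and $G_Q=c+1$ on $E_1$. Consequently,
\[
\|G_Q\|^2\ \geq\ p\big(c^2+(c+1)^2\big)\ \geq\ p/2.
\]
Substituting this in \eqref{eqn:bessel} and using \eqref{eqn:tiles}, we obtain
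\[
\tau^2\ =\ \lim_{n\to\infty}\EXP{T_n^2}\ \geq\ \frac{p}{2(9r)^d}\ >\ 0.\qedhere
\]
\end{proof}

\section{Appendix}

Parts I and II both use the following standard fact, a version of which appears in \cite{Trinh}.

\begin{lemma}
\label{lem:approx}
Let $Y_n$, $n\geq1$, be square integrable random variables. For each large integer $L$ and each $n$, let $(Y'_{n,L},Y_{n,L})$ be a pair of random variables, on a probability space that may depend on $n$ and $L$, such that $Y'_{n,L}$ has the law of $Y_n$. Suppose that $Y_{n,L}\Rar_2N(0,s_L^2)$ as $n\to\infty$, where $s_L\geq0$, and that
\[
\eta_L:=\limsup_{n\to\infty}\|Y'_{n,L}-Y_{n,L}\|\ \to\ 0\qquad\text{as }L\to\infty.
\]
Then $s_L$ converges to a finite limit $s$, and $Y_n\Rar_2N(0,s^2)$.
\end{lemma}

\begin{proof}
By the triangle inequality,
\[
s_L-\eta_L\ \leq\ \liminf_{n\to\infty}\|Y_n\|\ \leq\ \limsup_{n\to\infty}\|Y_n\|\ \leq\ s_L+\eta_L.
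\]
Since $\eta_L\to0$, the norms $\|Y_n\|$ converge to a finite limit $s$, and $s_L\to s$. For real $t$, the bound $|e^{itx}-e^{ity}|\leq|t||x-y|$ gives
\[
\limsup_{n\to\infty}\Big|\EXP{e^{itY_n}}-e^{-t^2s_L^2/2}\Big|\ \leq\ |t|\,\eta_L.
\]
Letting $L\to\infty$ shows that $\EXP{e^{itY_n}}\to e^{-t^2s^2/2}$, and L\'evy's continuity theorem finishes the proof.
\end{proof}

\end{document}
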